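\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Fr}{\mathcal V}
\newcommand{\tFr}{\tilde{\mathcal V}}
\newcommand{\tr}[2]{\langle #1,#2\rangle}

\title{Spin structures on triangulated manifolds\\ via lifted gluing permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Budney's combinatorial description of spin and spin$^c$-structures, in all dimensions and for unordered and ideal triangulations. A frame field on the dual $1$-skeleton is recorded by lifting the gluing permutations to a Clifford algebra. One identity, describing how a frame crosses a facet, then yields both the homotopy relation and the obstruction formula.
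\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Budney \cite{B} that reduces spin structures on a triangulated $n$-manifold to finite data. Budney encodes a field of $(n-1)$-frames on the dual $1$-skeleton by elements of the binary alternating group. His theorem \cite[Propositions 4.1 and 4.2]{B} says that the homotopy classes of fields are the orbits of an explicit group action, and that a field extends over a dual $2$-cell exactly when an explicit product equals $-1$. It appears below as Theorem \ref{main}. Three of the original formulas need small corrections, which are explained in the Appendix.

Our point of view is that the data belong to the gluings. A frame field, once lifted over each simplex, selects one of the two lifts of each gluing permutation to the pin group. These lifts classify it, by covering space theory. The one computation needed is Proposition \ref{cross}: a frame that points at vertices crosses a facet by the lifted gluing times a lifted transposition. It shows that Budney's group acts simply transitively on the data with given lifts, and it makes his product telescope. This replaces the motion groups and Schur's classification of double covers in \cite{B}, the auxiliary $(n+1)$-simplex used to find the action of odd elements, and the argument by cutting, aligning and re-closing a circuit of simplices.

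The triangulations are those of \cite{B}: simplices are glued affinely along facets, and each characteristic map is injective on the open simplex. No ordering of the vertices need be respected. Ideal vertices and boundary are allowed, and orientability is assumed only where spin or spin$^c$-structures are mentioned.

Sections \ref{notation} and \ref{geom} are preparatory, and the theorem is proved in Section \ref{mainsec}. The vertex-pointing frames and the use of binary symmetric groups come from \cite{B}. Describing a spin structure by lifted transition functions is classical \cite[\S II.1]{LM}, as is the Clifford model of Schur's groups. Closest to our method is the work of Novak and Runkel on surfaces \cite{NR}, who choose a lift on each triangle and record a sign on each edge. Lifted rotations between adjacent simplices also occur in Regge calculus, where the condition at a codimension $2$ face is phrased in terms of deficit angles; see for instance \cite{BDFGH}. Benedetti and Petronio \cite{BP} treat arbitrary triangulations of $3$-manifolds by means of weak branchings. Gaiotto and Kapustin \cite{GK} and Tata \cite{T} treat branched triangulations in higher dimensions.

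\section{Notation, frames and obstructions}\label{notation}

Let $N$ be a PL $n$-manifold, $n\ge 2$, with a triangulation $T$. Write $T_k$ for the set of $k$-simplices, leaving out ideal vertices and simplices in $\partial N$. The cells dual to these simplices form a complex $P$, a deformation retract of $N$, with skeleta $P^k$. The group $\Sigma_{n+1}$ of permutations of $[0,n]=\{0,\dots,n\}$ acts on the simplex $\Delta^n\subset\R^{n+1}$ with vertices $e_0,\dots,e_n$. It also acts on the tangent space $V=\{x : \sum x_j=0\}$ of $\Delta^n$. Let $\nu_p\in V$ be the inward unit normal of the facet opposite $e_p$, and $r_p$ the reflection in $\nu_p^\perp$.

The barycentre of $F\in T_{n-1}$ cuts the edge dual to $F$ into two \emph{half-edges} $h$ and $\bar h$. If $h$ lies in $S\in T_n$, we view it in $\Delta^n$ by means of the characteristic map of $S$. The half-edges in $S$ then form a tree $Y_S\subset\Delta^n$. Let $\iota_h\in\Sigma_{n+1}$ send the labels $0,\dots,n-1$ of the vertices of $F$ to their labels on the facet of $\Delta^n$ that $h$ meets. The vertex opposite that facet and the \emph{gluing permutation} are
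$$p_h=\iota_h(n),\qquad g_h=\iota_{\bar h}\iota_h^{-1}.$$

The bundle $TN$ is defined over $P^2$ by the essentially unique smoothing of a neighbourhood of $P^2$ \cite{HM}. Over each simplex, the characteristic map identifies its fibres with $V$. The transition from $h$ to $\bar h$ is a linear map that agrees with $g_h$ on $\nu_{p_h}^\perp$ and takes outward vectors to inward ones. Such maps form a convex set, so over $P^1$ we may deform the transition to the isometry $g_hr_{p_h}$. Sections tangent to the facets at their barycentres remain sections throughout this deformation.

A \emph{frame} is an ordered $(n-1)$-tuple of independent vectors. We orthonormalize frames without comment, since the Gram--Schmidt process is a deformation retraction that preserves spans and commutes with isometries. Let $\Fr$ be the space of orthonormal frames in $V$, and $\Gamma$ the space of sections of the frame bundle of $TN$ over $P^1$. The group $\SO(V)$ acts simply transitively on $\Fr$. For $n\geq3$ we therefore have $\pi_1\Fr=\Z_2$, generated by a full turn in a plane.

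We use two standard descriptions. The obstructions to extending a section over the $2$-cells form a cocycle representing $w_2(N)$ \cite[\S12]{MS}. If $N$ is oriented, a frame completes uniquely to a positive orthonormal basis, and the spin structures on $N$ are the classes in $\pi_0\Gamma$ that extend over $P^2$ \cite{M}.

For $n=2$ these descriptions require adding a trivial line to $TN$, as in \cite[\S2]{B}. In that case replace $V$ by $V\oplus\R$, let frames have two vectors, and append the unit vector of $\R$ to each frame written below. The proofs are unchanged.

\section{Geometry of simplices}\label{geom}

We work in the Clifford algebra of $V$, with $v^2=|v|^2$. The unit vectors generate a group $\Pin(V)$. An element $u$ of parity $|u|\in\{0,1\}$ acts on $V$ by
\begin{equation}\label{conj}
u(v)=(-1)^{|u|}uvu^{-1},
\end{equation}
so that a unit vector acts as the reflection in its orthogonal complement. This makes $\Pin(V)$ a double cover of $\mathrm O(V)$ with kernel $\pm1$. Its even part $\Spin(V)$ is connected and simply connected, as $\dim V\geq 3$ \cite[\S I.2]{LM}.

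The unit vector $\tr ab=(e_a-e_b)/\sqrt2=-\tr ba$ lifts the transposition $(a\ b)$. The binary alternating group $\tilde A_{n+1}$ is the preimage of $A_{n+1}$ in $\Spin(V)$. In the complexified algebra put
$$[a,b]=\sqrt{-1}\,\tr ab,\qquad [a,b,c]=[a,b][b,c].$$
The elements $[a,b]$ have square $-1$. They generate the double cover $\tilde\Sigma^-_{n+1}$ of $\Sigma_{n+1}$ used in \cite{B}, whose even part is $\tilde A_{n+1}$. Let $\tilde\Sigma^-_n$ be the subgroup of elements whose permutation fixes $n$. Formula \eqref{conj} holds for these groups too. Conjugating $[a,b,c]$ by itself shows that $[a,b,c]=[b,c,a]$. Conjugation by a permutation will mean conjugation by either of its lifts.

The stabilizer of a frame in $\mathrm O(V)$ is generated by one reflection, which lifts to a unit vector $u$ with $u^2=1$. Hence $\tFr=\Pin(V)/\{1,u\}$ is a double cover of $\Fr$. The group $\Pin(V)$ acts on it, with $-1$ as the deck transformation, and $\Spin(V)$ acts simply transitively.

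Let $f:[0,n-2]\to[0,n]$ be an injection. At points $y\in\Delta^n$ off the face spanned by its image, there is the \emph{pointing frame}
$$\varphi_f(y)=(e_{f(0)}-y,\ \dots,\ e_{f(n-2)}-y).$$
Say that $x\in\tFr$ \emph{lies over} $f$ if it covers the value of $\varphi_f$ at the barycentre of $\Delta^n$. Since $A_{n+1}$ acts simply transitively on the injections, $\tilde A_{n+1}$ acts simply transitively on the points lying over them.

\begin{prop}\label{cross}
Let $h$ be a half-edge, $\gamma\in\Pin(V)$ a lift of $g_h$, and $f$ an injection whose image omits $p=p_h$ and $q\ne p$. Lift $\varphi_f$ along $h$ to a path in $\tFr$, from $x$ at the barycentre of the simplex to $z$ at the facet. Likewise lift $\varphi_{g_hf}$ along $\bar h$, from $x'$ to $z'$. Then
$$z'=\gamma\nu_p\,z\quad\Longleftrightarrow\quad x'=\gamma\tr pq\,x.$$
\end{prop}

\begin{proof}
Write the first path as $R_tx$, with $R_t\in\Spin(V)$ and $R_0=1$. The frames along $\bar h$ are the images under $g_h$ of those along $h$, so the second path is $\gamma R_t\gamma^{-1}x'$. The left-hand equation therefore says $x'=\gamma R_1^{-1}\nu_pR_1x$, and it remains to show that $R_1$ rotates $\tr pq$ to $\nu_p$.

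The vector $\tr pq$ is normal to the initial frame, so $R_t(\tr pq)$ is normal to the frame at time $t$. The final frame spans $\nu_p^\perp$, whence $R_1(\tr pq)=\pm\nu_p$. In the span of $\varphi_f(y)$, the $p$-th and $q$-th coordinates of a vector are proportional to $(y_p,y_q)$, so this span never contains $e_p-e_q$. Thus the inner product of $R_t(\tr pq)$ with $e_p-e_q$ stays positive, and the sign is $+$.
\end{proof}

\section{Representing spin structures}\label{mainsec}

A \emph{lifted gluing} $\gamma$ is a choice of lift $\gamma_h\in\Pin(V)$ of each $g_h$ such that $\gamma_h\nu_{p_h}$ and $\gamma_{\bar h}\nu_{p_{\bar h}}$ are mutually inverse. By \eqref{conj} this condition reads $\gamma_{\bar h}=\mathrm{sgn}(g_h)\gamma_h^{-1}$, so there is one binary choice for each $F\in T_{n-1}$. Let $L$ be the set of lifted gluings. The group $K=\{\pm1\}^{T_n}$ acts on $L$, multiplying $\gamma_h$ by the signs of the simplices containing $h$ and $\bar h$.

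Gluing the products $Y_S\times\tFr$ by the maps $\gamma_h\nu_{p_h}$ gives a double cover $E_\gamma$ of the frame bundle over $P^1$. A \emph{local lift} of $\sigma\in\Gamma$ is a lift to $\tFr$ over each tree $Y_S$. It is a section of $E_\gamma$ for exactly one $\gamma$. The group $K$ permutes the local lifts of $\sigma$ simply transitively, and changes $\gamma$ by the action just described.

\begin{prop}\label{htpy}
The assignment $\sigma\mapsto\gamma$ induces a bijection $\pi_0\Gamma\to L/K$.
\end{prop}

\begin{proof}
A homotopy of $\sigma$ carries a local lift along with it, and each $\gamma_h$ stays constant by continuity. Conversely, $E_\gamma$ is a bundle over a graph with connected, simply connected fibre. So it has a section, and any two sections are homotopic.
\end{proof}

Now let $W\in T_{n-2}$. The boundary of its dual cell runs through simplices $S_0,\dots,S_{m-1}$, indexed mod $m$ and not necessarily distinct. It passes from $S_i$ to $S_{i+1}$ along half-edges $h_i$, $\bar h_i$, crossing a facet $F_i$. Define $w_i\in\Sigma_{n+1}$ to be the inclusion of the vertices of $W$ in $S_i$ on $[0,n-2]$, with
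$$w_i(n-1)=p_i:=p_{h_i},\qquad w_i(n)=q_i:=p_{\bar h_{i-1}}.$$
The gluing $g_{h_i}$ matches the vertices of $W$, and sends $p_i$ to $q_{i+1}$ and $q_i$ to $p_{i+1}$. Hence
$$M_i=\gamma_{h_i}\tr{p_i}{q_i}$$
lifts $w_{i+1}w_i^{-1}$, and $M(W)=M_{m-1}\cdots M_0$ is $\pm1$.

\begin{prop}\label{ext}
A section $\sigma$ with lifted gluing $\gamma$ extends over the cell dual to $W$ if and only if $M(W)=-1$.
\end{prop}

\begin{proof}
Pull all bundles back along the characteristic map of the cell. The frames pointing at the vertices of $W$ are tangent to the facets $F_i$, so they fit together to a section $\varphi$ over the disc minus its centre. Subtract the first vector of $\varphi$ from the others. These others then extend over the centre, where they span the tangent space of $W$. Modulo their span the first vector is radial, so it makes one full turn about the centre. Thus $\varphi$ does not extend from the boundary circle to the disc.

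Over the circle there are two homotopy classes of sections, and exactly one extends. They differ by the non-trivial loop in $\Fr$, so exactly one lifts to $E_\gamma$, namely that of $\sigma$. Hence $\sigma$ extends if and only if $\varphi$ does not lift. By Proposition \ref{cross}, continuing a lift of $\varphi$ from the barycentre of $S_i$ to that of $S_{i+1}$ multiplies it by $M_i$. It fails to close up exactly when $M(W)=-1$.
\end{proof}

These two propositions already describe spin structures with one bit per facet. To reach Budney's formulation, call a section \emph{simplicial} if, at the barycentre of every simplex of dimension $n$ or $n-1$, it points at vertices of that simplex. Let $\alpha_S$ be the injection giving the frame at the barycentre of $S$. For a half-edge $h$ in $S$, follow the section out to the facet, and come back along the pointing frame that agrees with it there. The lift of this path to $\tFr$ moves its initial point by an element $\beta_h\in\tilde A_{n+1}$. This element determines the path up to homotopy rel endpoints, as $\tFr$ is simply connected. So the simplicial sections, up to homotopy through simplicial sections, form the set $X$ of families $(\alpha,\beta)$ such that
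\begin{equation}\label{constraint}
\iota_h^{-1}\beta_h\alpha_S=\iota_{\bar h}^{-1}\beta_{\bar h}\alpha_{S'}\quad\text{and this injection omits }n,
\end{equation}
whenever $h$ lies in $S$ and $\bar h$ in $S'$. Write $k$ for the other value that it omits, and $k_h=\iota_h(k)$.

Let $B\in\tilde A_{n+1}$ act at $S\in T_n$ by
\begin{equation}\label{actS}
\alpha_S\mapsto B\alpha_S,\qquad \beta_h\mapsto\beta_hB^{-1}\quad\text{for all $h$ in $S$}.
\end{equation}
Fix signs $s_h=-s_{\bar h}\in\{\pm1\}$. Let $A\in\tilde\Sigma_n^-$ act at $F\in T_{n-1}$, on both halves $h$ of the dual edge, by
\begin{equation}\label{actF}
\beta_h\mapsto C_h\beta_h,\qquad
C_h=\begin{cases}\iota_hA\iota_h^{-1}&\text{if $A$ is even,}\\
s_h\,\iota_h[n,A(k)]A\iota_h^{-1}&\text{if $A$ is odd.}\end{cases}
\end{equation}
Finally, Budney's \emph{parallelized total motions} about $W\in T_{n-2}$ are
\begin{equation}\label{motion}
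S_i^w=c_i\,w_i^{-1}\beta_{h_i}\beta_{\bar h_{i-1}}^{-1}w_i.
\end{equation}
Here $c_i=1$ if the frame at $F_i$ points at all the vertices of $W$, and $c_i=[a,n,n-1]$ if it misses the vertex $a$ of $W$.

\begin{thm}[Budney]\label{main}\
\begin{enumerate}
\item Formulas \eqref{actS} and \eqref{actF} define an action of $G=\prod_{T_n}\tilde A_{n+1}\times\prod_{T_{n-1}}\tilde\Sigma^-_n$ on $X$. The natural map $X\to\pi_0\Gamma$ induces a bijection $X/G\to\pi_0\Gamma$. Every stabilizer is isomorphic to $H^0(N;\Z_2)$.
\item An element of $X$ extends over the cell dual to $W$ if and only if $S^w_{m-1}\cdots S^w_0=-1$.
\end{enumerate}
Consequently, if $N$ is oriented, its spin structures correspond canonically to the orbits that satisfy this equation for every $W\in T_{n-2}$.
\end{thm}

\begin{proof}
Let $\tilde X$ be the set of elements of $X$ equipped with a local lift, that is, with a point $x_S\in\tFr$ over each $\alpha_S$. Put $x_h=\beta_hx_S$ for $h$ in $S$. The points $x_S$ and $x_h$ determine $\alpha$ and $\beta$, and we use them as coordinates on $\tilde X$. By the definition of $\beta_h$, the lift of the section starting at $x_S$ and the lift of the pointing frame starting at $x_h$ agree at the facet. So by Proposition \ref{cross} the map $\tilde X\to L$ is given by
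\begin{equation}\label{key}
x_{\bar h}=\gamma_h\tr{p_h}{k_h}\,x_h.
\end{equation}

(1) The move \eqref{actS} is $x_S\mapsto Bx_S$, and the move \eqref{actF} is $x_h\mapsto C_hx_h$. Different factors of $G$ involve different coordinates, so their moves commute.

By \eqref{conj}, both cases of \eqref{actF} read $\iota_h^{-1}C_h\iota_h=Au^{|A|}$, where $u=s_h[k,n]$. So the move composes the injection in \eqref{constraint} with $A$, which preserves the constraint and replaces $k$ by $A(k)$. It is an action because $u^2=-1$:
$$A'\bigl(s_h[A(k),n]\bigr)^{|A'|}\,Au^{|A|}=(-1)^{|A||A'|}A'A\,u^{|A'|+|A|}=A'A\,u^{|A'A|}.$$

The move also fixes $\gamma$. Indeed, put $k'_h=\iota_hA(k)$. The even element $C_h$ takes the pair $(p_h,k_h)$ to $(p_h,k_h')$ if $A$ is even, and to $(k_h',p_h)$ if $A$ is odd. Since $C_{\bar h}=(-1)^{|A|}\gamma_hC_h\gamma_h^{-1}$, equation \eqref{key} gives
\begin{equation}\label{inv}
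C_{\bar h}x_{\bar h}=(-1)^{|A|}\gamma_hC_h\tr{p_h}{k_h}\,x_h=\gamma_h\tr{p_h}{k'_h}\,C_hx_h.
\end{equation}

To specify a point of $\tilde X$ over a given $\gamma$, one chooses each $x_S$ freely. On one half $h$ of each dual edge one also chooses any $x_h$ over an injection omitting $p_h$. Then \eqref{key} determines $x_{\bar h}$ and implies \eqref{constraint}. The group $\tilde A_{n+1}$ acts simply transitively on the choices of $x_S$. So does $\tilde\Sigma_n^-$ on the choices of $x_h$, because $\Sigma_n$ acts simply transitively on the injections $[0,n-2]\to[0,n-1]$ and $-1$ exchanges the two lifts.

Thus $G$ acts freely on $\tilde X$ with quotient $L$, while $K$ acts freely with quotient $X$, and the two actions commute. Hence $G$ acts on $X$, and $X/G=L/K=\pi_0\Gamma$ by Proposition \ref{htpy}. The stabilizer in $G\times K$ of a point of $\tilde X$ projects isomorphically both to the stabilizer in $G$ of its image in $X$ and to the stabilizer in $K$ of its image in $L$. The latter consists of the signs that agree across every facet, which is $H^0(N;\Z_2)$.

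(2) Let $j=w_i^{-1}(k_{h_i})$. Then $j=n$ or $j=a$ in the two cases of \eqref{motion}, and in both
$$c_i=[n,n-1][n-1,j]=w_i^{-1}\tr{p_i}{q_i}\tr{p_i}{k_{h_i}}w_i.$$
Choose a lift $\tilde w_0\in\Pin(V)$ of $w_0$, and define lifts of the other $w_i$ by $\tilde w_{i+1}=M_i\tilde w_i$. Then $\tilde w_m=M(W)\tilde w_0$. Put $y_i=\tilde w_i^{-1}x_{\bar h_{i-1}}$ for $0\le i\le m$. By \eqref{key},
$$S_i^wy_i=\tilde w_i^{-1}\tr{p_i}{q_i}\tr{p_i}{k_{h_i}}\,x_{h_i}=\tilde w_i^{-1}M_i^{-1}x_{\bar h_i}=y_{i+1}.$$
So $S^w_{m-1}\cdots S^w_0$ takes $y_0$ to $y_m=M(W)y_0$. As $\Spin(V)$ acts freely on $\tFr$, this product equals $M(W)$, and Proposition \ref{ext} applies.
\end{proof}

In particular, whether or not $N$ is orientable, $W\mapsto -M(W)=-S^w_{m-1}\cdots S^w_0$ is a cocycle representing $w_2(N)$, written multiplicatively.

\begin{eg}
Suppose every gluing permutation is the identity, as in a barycentric subdivision with its vertices labelled by dimension. We may take all $\gamma_h=1$. Then $M_{i+1}=-M_i$, the degree $m$ is even, and $M(W)=(-1)^{m/2}$. So $w_2$ is represented by $W\mapsto 1+m/2 \pmod 2$. On a closed surface these values add up to $|T_0|+|T_1|$. The number of triangles is even, so this is the Euler characteristic mod $2$, as expected.
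\end{eg}

\section{Complex spin structures}

Let $N$ be oriented. As in \cite{B}, a spin$^c$-structure is presented by a complex line bundle $\lambda$ and a spin structure on $TN\oplus\lambda$. Let $b$ be any integral cellular cocycle on $P$ representing $c_1(\lambda)$. Fix a trivialization of $\lambda$ over $P^1$ with obstruction cocycle $b$, and write $b(W)$ for the value on the cell dual to $W$.

\begin{prop}
The spin structures on $TN\oplus\lambda$ correspond to the orbits in $X/G$ such that
$$S^w_{m-1}\cdots S^w_0=(-1)^{1+b(W)}\quad\text{for all }W\in T_{n-2}.$$
Such orbits exist if and only if $c_1(\lambda)$ reduces to $w_2(N)$ mod $2$.
\end{prop}

\begin{proof}
The inclusion $\SO(V)\to\SO(V\oplus\R^2)$ is an isomorphism on $\pi_0$ and $\pi_1$. So adding the fixed trivialization of $\lambda$ identifies $\pi_0\Gamma$ with the homotopy classes of positive trivializations of $TN\oplus\lambda$ over $P^1$. Obstructions add under direct sum, so the obstruction at $W$ is $-M(W)(-1)^{b(W)}$. This gives the equation. Changing the signs of $\gamma$ by a $1$-cochain changes $M$ by its coboundary, which gives the last assertion.
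\end{proof}

\section{Appendix}

We record where formulas \eqref{constraint}--\eqref{motion} differ from those printed in the arXiv version of \cite{B}. Our $\beta_{\bar h_{i-1}}$ and $\beta_{h_i}$ are called $\beta_{1i}$ and $\beta_{2i}$ there.

\begin{enumerate}
\item The printed continuity constraint involves only $\beta$ and $\iota$. The frames at the facet depend on $\alpha$ as well, and \eqref{constraint} is the condition that they agree.

\item The printed action of an odd element has no sign $s_h$. The two halves need opposite signs, since a normal that is inward for one simplex is outward for the other. With equal signs, the computation \eqref{inv} shows that an odd element negates $\gamma_h$. By Proposition \ref{htpy} this changes the homotopy class whenever the dual edge is non-separating.

\item The printed formula for $S_i^w$ reads the missing vertex $a$ from $\beta_{1i}$, while the accompanying explanation reads it from the frame at $F_i$, that is, from $\beta_{2i}$. We follow the explanation, since otherwise the product need not be central. For example, take $n=3$ and $m=2$, with frames pointing at $(1,0)$ on $F_0$ and at $(3,1)$ on $F_1$, in the coordinates $w_1$. The printed product then sends $2$ to $3$.
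\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BDFGH} J.~W.~Barrett, R.~J.~Dowdall, W.~J.~Fairbairn, H.~Gomes, F.~Hellmann, \emph{Asymptotic analysis of the EPRL four-simplex amplitude}, arXiv:0902.1170.

\bibitem{BP} R.~Benedetti, C.~Petronio, \emph{Spin structures on $3$-manifolds via arbitrary triangulations}, arXiv:1304.3884.

\bibitem{B} R.~Budney, \emph{Combinatorial spin structures on triangulated manifolds}, Algebr. Geom. Topol. 18 (2018), 1259--1279; arXiv:1306.4841.

\bibitem{GK} D.~Gaiotto, A.~Kapustin, \emph{Spin TQFTs and fermionic phases of matter}, arXiv:1505.05856.

\bibitem{HM} M.~W.~Hirsch, B.~Mazur, \emph{Smoothings of Piecewise Linear Manifolds}, Ann. of Math. Studies 80, Princeton University Press, 1974.

\bibitem{LM} H.~B.~Lawson, M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{M} J.~Milnor, \emph{Spin structures on manifolds}, Enseign. Math. (2) 9 (1963), 198--203.

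\bibitem{MS} J.~Milnor, J.~Stasheff, \emph{Characteristic Classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{NR} S.~Novak, I.~Runkel, \emph{State sum construction of two-dimensional topological quantum field theories on spin surfaces}, arXiv:1402.2839.

\bibitem{T} S.~Tata, \emph{Geometrically interpreting higher cup products, and application to combinatorial pin structures}, arXiv:2008.10170.

\end{thebibliography}

\end{document}
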